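\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\un}{\mathfrak{u}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{A short proof of the rigidity of $SU_{2n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Batat, Hall, Murphy and Waldron that the bi-invariant metric on $SU_{2n+1}$ is isolated in the moduli space of Einstein metrics. The Lie brackets $XQY-YQX$ define left-invariant metrics whose Ricci tensor is given by a one-line formula. Expanding this formula at $Q=I$ yields both the infinitesimal deformations and their second order obstruction.
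\end{abstract}
\maketitle

\section{Introduction}
\subsection{Rigidity of the bi-invariant metric}
An Einstein metric $g$ on a closed manifold is \textit{rigid}, or isolated in the moduli space, if every Einstein metric sufficiently $C^{\infty}$-close to $g$ is isometric to a constant multiple of $g$. This is automatic when $g$ has no infinitesimal deformations. Koiso \cite{Koi80,Koi82} found that the bi-invariant metric on $SU_n$ does have them for $n\geq3$, so its rigidity is a nonlinear problem. For odd $n$ it was solved some forty years later.

\begin{theorem}[Batat--Hall--Murphy--Waldron \cite{BHMW}]\label{main}
Let $n\geq 3$ be odd. Then the bi-invariant Einstein metric on $SU_n$ is isolated in the moduli space of Einstein metrics.
\end{theorem}

The aim of this note is a simpler proof. We fix the inner product on $\un_n$ and deform the Lie bracket to
\[
[X,Y]_Q=XQY-YQX,
\]
where $Q$ is a positive definite Hermitian matrix. Dividing by the centre gives a left-invariant metric $g_Q$ on $SU_n$, and two matrix traces give its Ricci tensor exactly (Proposition \ref{ricci}). Put $Q=I+tA$ with $\tr A=0$. The formula shows that $g_Q$ is Einstein to first order in $t$, and that the obstruction at second order is the trace-free part of $A^2$. When $n$ is odd, this vanishes only for $A=0$. Symmetry and a compactness argument then take us from these particular metrics to all metrics.

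\subsection{Existing work on rigidity}
The proof in \cite{BHMW} rests on Koiso's analytic structure theorem \cite{Koi83} and on his integral formula for the second order obstruction \cite{Koi82}. It has three further stages. Curvature identities show that the tensors constructed by Gasqui and Goldschmidt \cite{GG} are infinitesimal deformations. Broer's restriction theorem and representations of symmetric groups determine the obstruction up to a constant. Finally, the constant is found by evaluating the three terms of Koiso's formula in an explicit basis of $\su_n$. Here the expansion of Proposition \ref{ricci} replaces all three stages, and neither the structure theorem nor the integral formula is used. Like the original proof, ours needs Ebin's slice theorem and Koiso's count of the solutions of the linearised equation. A short proof of the count is included in Section \ref{sec:count}.

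Nagy and Semmelmann \cite{NS} have since recast the obstruction using the Fr\"olicher--Nijenhuis bracket, and Hall, Schwahn and Semmelmann \cite{HSS} have evaluated it on $SU_n/SO_n$ and $SU_{2n}/Sp_n$ by means of trace identities; see \cite{SS} for a survey. The calculations closest to ours concern left-invariant metrics. Derdzinski and Gal \cite{DG}, who also work with tensors built from a matrix parameter, proved that the bi-invariant metric is isolated among left-invariant Einstein metrics. Jensen \cite{Jen} (for $n=3$), Nikonorov \cite{Nik}, and Lauret and Will \cite{LW} showed that it is not a local maximum of the scalar curvature among left-invariant metrics of fixed volume. The third derivative computed in \cite{LW} amounts to the value of the obstruction in one special direction.

Varying the bracket instead of the metric is a standard device in homogeneous geometry (see \cite{Lau}), and the brackets $[\cdot,\cdot]_Q$ are classical: they are the commutators of the isotopes of the matrix algebra. Our contribution is the observation that they solve the present deformation problem.

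\subsection{Conventions}
We write $\Delta=\tr\nabla^2$, and $\Rm$ for the action of the curvature on symmetric $2$-tensors, with the sign for which $\Rm(g)=\Ric(g)$. Complex $n\times n$ matrices carry the inner product $\langle X,Y\rangle=\mathrm{Re}\tr(XY^*)$, which equals $-\tr(XY)$ on $\un_n$. It induces the bi-invariant metric $g$ on $SU_n$ with Einstein constant $\lambda=n/2$. The space of trace-free Hermitian matrices is denoted by $\HH$, and $n\geq3$ throughout.

\section{Deformations of Einstein metrics}
\subsection{General theory}
Let $(M^m,g)$ be a closed manifold with $\Ric(g)=\lambda g$ and $\lambda>0$. For any metric $\tilde g$ put
\[
E(\tilde g)=\Ric(\tilde g)-\lambda\tilde g,
\]
and let $E'$ and $E''$ be the first two derivatives of $E$ at $g$. With $P=\Delta+2\Rm$, the first variation of the Ricci tensor \cite[Theorem 1.174]{Bes} gives
\begin{equation}\label{lin}
-2E'(u)=Pu+\Hess(\tr u)-L_{(\dv u)^{\sharp}}\,g .
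\end{equation}

\begin{definition}
A symmetric $2$-tensor $h$ is \textit{TT} if $\tr h=0$ and $\dv h=0$. The space $\varepsilon(g)$ of \textit{infinitesimal deformations} consists of the TT tensors with $Ph=0$, or equivalently with $E'(h)=0$.
\end{definition}

The operator $P$ is self-adjoint, and divergence-free tensors are $L^2$-orthogonal to the last two terms of \eqref{lin}. Hence, in $L^2$,
\begin{equation}\label{perp}
E'(u)\perp\varepsilon(g)\qquad\text{for every }u.
\end{equation}
The next lemma is a form of Koiso's second order criterion \cite{Koi82}. We prove it by a standard rescaling argument.

\begin{lemma}\label{criterion}
If $g$ is not rigid, then there is a non-zero $h\in\varepsilon(g)$ such that $E''(h,h)\perp\varepsilon(g)$.
\end{lemma}
\begin{proof}
Take Einstein metrics $g_j\to g$, none isometric to a multiple of $g$, and rescale them so that $E(g_j)=0$. Fix an integer $s>m/2+2$, so that $E$ is a smooth map from metrics of Sobolev class $H^s$ to tensors of class $H^{s-2}$. Ebin's slice theorem \cite{Ebin} provides a submanifold of the $H^s$ metrics, passing through $g$ with tangent space $\ker\dv$, such that any sequence tending to $g$ can eventually be moved into it by diffeomorphisms while still tending to $g$. We may therefore assume that
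\[
g_j=g+t_jv_j,\qquad 0<t_j\to0,\qquad \|v_j\|_{H^s}=1,\qquad \|\dv v_j\|_{H^{s-1}}\to0 .
\]
Taylor's theorem gives, in $H^{s-2}$,
\begin{equation}\label{taylor}
0=E'(v_j)+\tfrac12 t_jE''(v_j,v_j)+O(t_j^2).
\end{equation}
By \eqref{lin}, $Dv_j\to0$ in $H^{s-2}$, where $Du=Pu+\Hess(\tr u)$. The operator $D$ is elliptic: if $|\xi|^2u+(\tr u)\,\xi\otimes\xi=0$ with $\xi\neq0$, then taking the trace gives $\tr u=0$, and so $u=0$. By Rellich's lemma a subsequence of $(v_j)$ converges in $L^2$. The elliptic estimate
\[
\|u\|_{H^s}\leq \mathrm{const}\,\bigl(\|Du\|_{H^{s-2}}+\|u\|_{L^2}\bigr),
\]
applied to differences, shows that it converges in $H^s$. Its limit $h$ is non-zero and satisfies $\dv h=0$ and $Dh=0$; in particular $h$ is smooth.

The trace of $Dh=0$ is $2(\Delta+\lambda)\tr h=0$. By Lichnerowicz's estimate, the non-zero eigenvalues of $-\Delta$ on functions are at least $m\lambda/(m-1)$. Thus $\tr h=0$ and $h\in\varepsilon(g)$. Finally, pair \eqref{taylor} with any element of $\varepsilon(g)$, use \eqref{perp}, divide by $t_j$ and pass to the limit.
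\end{proof}

\subsection{Deformations of $SU_n$}
From now on $g$ is the bi-invariant metric on $SU_n$. Of Koiso's linear theory we need only the following bound.

\begin{proposition}[Koiso \cite{Koi80,Koi82}]\label{count}
$\dim\varepsilon(g)\leq 2(n^2-1)$.
\end{proposition}

Following Gasqui and Goldschmidt \cite{GG}, we associate to $A\in\HH$ the left-invariant tensor
\[
h_A(Y,Z)=\tr\bigl(A(YZ+ZY)\bigr),\qquad Y,Z\in\su_n .
\]
The inversion $\iota(x)=x^{-1}$ is an isometry of $g$, and $k_A=\iota^*h_A$ is right-invariant. Right translations act on the tensors $h_A$ by conjugating $A$, and left translations act on the tensors $k_A$ in the same way.

\begin{lemma}\label{symmetry}
Let $A,B,C\in\HH$ and $h=h_A+k_B$. Then
\begin{enumerate}[(i)]
\item $h_A$ is TT;
\item $h=0$ only if $A=B=0$;
\item $\langle E''(h,h),h_C\rangle_{L^2}=\langle E''(h_A,h_A),h_C\rangle_{L^2}$.
\end{enumerate}
\end{lemma}
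\begin{proof}
A conjugation-invariant linear form on $\HH$ is zero, since it is represented by a matrix that is both scalar and trace-free. Translations preserve $g$ and commute with $E$. Using right translations for the first three forms below, and left translations for the fourth, we see that
\begin{gather*}
A\mapsto\tr h_A,\qquad A\mapsto\langle h_A,k_B\rangle_{L^2},\\
C\mapsto\langle E''(k_B,k_B),h_C\rangle_{L^2},\qquad B\mapsto\langle E''(h_A,k_B),h_C\rangle_{L^2}
\end{gather*}
are all invariant, and so all vanish. The last two give (iii).

Let $\{e_a\}$ be an orthonormal basis of $\su_n$. As $\nabla_YZ=\frac12[Y,Z]$ for left-invariant fields, $(\dv h_A)(Z)=\frac12\sum_a h_A(e_a,[Z,e_a])$. This is zero because $\mathrm{ad}_Z$ is skew-symmetric, which completes (i).

If $h=0$, then $h_A=k_B=0$ by orthogonality. For a unit vector $v\in\mathbb{C}^n$ and $Z=i(nvv^*-I)\in\su_n$ we have $h_A(Z,Z)=-2n(n-2)\,v^*Av$. Hence $A=0$, and likewise $B=0$.
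\end{proof}

\section{Calculations for $SU_n$}
\subsection{A family of brackets on $\un_n$}
We use one fact of linear algebra. On complex $n\times n$ matrices,
\begin{equation}\label{trace}
\text{the map } Y\mapsto UYV \text{ has trace } \tr U\tr V .
\end{equation}
If a sum of such maps preserves $\un_n$, then its restriction to $\un_n$ has the same trace, because $\un_n$ is a real form of the space of matrices. For example, let $V$ be Hermitian. The map $TY=UYV+VYU^*$ of $\un_n$ has adjoint $T^*Y=U^*YV+VYU$, so the square of its Hilbert--Schmidt norm, which is the trace of $T^*T$, is
\begin{equation}\label{norm}
\|T\|^2=2|U|^2|V|^2+2\,\mathrm{Re}\bigl((\tr UV)^2\bigr).
\end{equation}

Let $Q$ be a positive definite Hermitian matrix. The map $\phi(Z)=Q^{-1/2}ZQ^{-1/2}$ carries the usual bracket of $\un_n$ to $[X,Y]_Q=XQY-YQX$. It carries the centre to the line spanned by the unit vector
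\[
\nu=iQ^{-1}/|Q^{-1}| .
\]
Hence $Z\mapsto\hat Z=\phi(Z)-\langle\phi(Z),\nu\rangle\nu$ is a Lie algebra isomorphism from $\su_n$ to $\nu^\perp\subset\un_n$, where the bracket on $\nu^\perp$ is the orthogonal projection of $[\cdot,\cdot]_Q$. Define a left-invariant metric on $SU_n$ by
\[
g_Q(Z,Z)=|\hat Z|^2 .
\]
It depends smoothly on $Q$, and $g_I=g$.

\begin{proposition}\label{ricci}
Let $Z\in\su_n$, $X=\hat Z$ and $K=XQ-QX$. Then
\[
2\,\Ric(g_Q)(Z,Z)=|Q|^2|X|^2-|\tr XQ|^2-n|K|^2+|K\nu+\nu K|^2 .
\]
\end{proposition}
\begin{proof}
For a unimodular Lie algebra with an inner product, the usual formula \cite[Corollary 7.38]{Bes} is
\[
4\,\Ric(X,X)=\|J\|^2-2\|\mathrm{ad}_X\|^2-2\tr(\mathrm{ad}_X^2)=\|J\|^2-\|S\|^2,
\]
where $J$ and $S$ are the bilinear forms
\[
J(Y,W)=\langle X,[Y,W]\rangle,\qquad S(Y,W)=\langle[X,Y],W\rangle+\langle Y,[X,W]\rangle .
\]
For the bracket $[\cdot,\cdot]_Q$ on $\un_n$, cyclicity of the trace gives
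\[
J(Y,W)=\langle XYQ-QYX,W\rangle,\qquad S(Y,W)=\langle KY+YK,W\rangle .
\]
The number $\tr XQ$ is imaginary and $K\in\HH$. So \eqref{norm}, with $(U,V)=(X,Q)$ and $(U,V)=(K,I)$, yields
\[
\|J\|^2=2|Q|^2|X|^2-2|\tr XQ|^2,\qquad \|S\|^2=2n|K|^2 .
\]
The corresponding forms for the Lie algebra $\nu^\perp$ are the restrictions of $J$ and $S$. As $\nu$ is central, $J(\nu,\cdot)=0$ and $S(\nu,\nu)=0$. Restriction therefore leaves $\|J\|^2$ unchanged and lowers $\|S\|^2$ by $2|S(\nu,\cdot)|^2=2|K\nu+\nu K|^2$.
\end{proof}

\subsection{Computing the obstruction}

\begin{lemma}\label{obstruction}
For all $A,C\in\HH$ we have $h_A\in\varepsilon(g)$ and
\[
\langle E''(h_A,h_A),h_C\rangle_{L^2}=2n^2\tr(A^2C)\,\vol(SU_n).
\]
\end{lemma}
\begin{proof}
Put $Q=I+tA$ and $g_t=g_Q$. Since $\langle\phi(Z),\nu\rangle=O(t)$,
\[
g_t(Z,Z)=-\tr(Q^{-1}ZQ^{-1}Z)+O(t^2)=|Z|^2+t\,h_A(Z,Z)+O(t^2).
\]
In Proposition \ref{ricci} we have
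\[
|Q|^2=n+t^2|A|^2,\quad K=t[X,A],\quad X=Z+O(t),\quad \nu=\tfrac{i}{\sqrt n}I+O(t).
\]
Moreover $X\perp\nu$, so $\tr XQ=\tr X(Q-Q^{-1})=2t\tr AZ+O(t^2)$. Subtracting $2\lambda g_t(Z,Z)=n|X|^2$, we obtain $E(g_t)=\frac12t^2r+O(t^3)$, where $r$ is the left-invariant tensor given by
\begin{equation}\label{r}
r(Z,Z)=|A|^2|Z|^2-4\langle iA,Z\rangle^2-\Bigl(n-\frac4n\Bigr)\bigl|[A,Z]\bigr|^2 .
\end{equation}
The first derivative at $t=0$ gives $E'(h_A)=0$, so $h_A\in\varepsilon(g)$ by Lemma \ref{symmetry}(i). This applies equally to $h_C$. The second derivative gives $E''(h_A,h_A)+E'(\ddot g_0)=r$. By \eqref{perp}, it remains to compute the constant function $\langle r,h_C\rangle$.

We pair $h_C$ with each of the three quadratic forms in \eqref{r}. The form $|Z|^2$ gives $\tr h_C=0$. The form $\langle iA,Z\rangle^2$ gives $h_C(iA,iA)=-2\tr(A^2C)$. For the third, write
\[
\bigl|[A,Z]\bigr|^2=\langle N(Z),Z\rangle,\qquad N(Z)=A^2Z-2AZA+ZA^2 .
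\]
Since $h_C(Y,Z)=-\langle CY+YC,Z\rangle$ and $N(iI)=0$, the pairing is minus the trace of $Z\mapsto C\,N(Z)+N(Z)\,C$ on $\un_n$. Of the six terms of this map, $CA^2Z$ and $ZA^2C$ each have trace $n\tr(A^2C)$ by \eqref{trace}. The traces of the other four contain a factor $\tr A$ or $\tr C$, and so vanish. Altogether,
\[
\langle r,h_C\rangle=\Bigl(8+2n\Bigl(n-\frac4n\Bigr)\Bigr)\tr(A^2C)=2n^2\tr(A^2C).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{obstruction}, the space $\varepsilon(g)$ contains every $h_A$, and hence every $k_B=\iota^*h_B$. Lemma \ref{symmetry}(ii) and Proposition \ref{count} then show that each $h\in\varepsilon(g)$ has the form $h_A+k_B$.

Suppose that $E''(h,h)\perp\varepsilon(g)$. Lemmas \ref{symmetry}(iii) and \ref{obstruction} give $\tr(A^2C)=0$ for all $C\in\HH$, so $A^2=a^2I$ for some real $a$. The eigenvalues of $A$ are all $\pm a$, there is an odd number of them, and their sum is zero. Thus $A=0$. The same argument applied to $\iota^*h=h_B+k_A$ gives $B=0$. Hence $h=0$, and $g$ is rigid by Lemma \ref{criterion}.
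\end{proof}

\section{Remarks on even $n$ and on the linear problem}
\subsection{The obstruction for even $n$}
The parity of $n$ entered only in the last paragraph. For every $n\geq3$ we have shown that $h=h_A+k_B$ satisfies $E''(h,h)\perp\varepsilon(g)$ exactly when $A^2$ and $B^2$ are scalar. This recovers the description in \cite{BHMW} of the deformations that are unobstructed at second order. It does not decide rigidity for even $n$.

As a check on the constant, take $A=\mathrm{Diag}(-1,\dots,-1,n-1)$. Lemma \ref{obstruction} gives
\[
2\langle E''(h_A,h_A),h_A\rangle_{L^2}=4n^3(n-1)(n-2)\vol(SU_n),
\]
which is the value of Koiso's integral found in \cite{BHMW}.

\subsection{Koiso's dimension count}\label{sec:count}
For completeness we prove Proposition \ref{count}, following Koiso's method. On a compact symmetric space the Lichnerowicz Laplacian is the Casimir operator of the isometry group \cite{Koi80}. In our normalisation this reads
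\[
2(n-P)=\Omega_1+\Omega_2,
\]
where $\Omega_1$ and $\Omega_2$ are the Casimir operators $-\sum_a e_a^2$ of the actions by left and by right translations. Let $(\mu_1,\mu_2)$ be the highest weight of an irreducible $SU_n\times SU_n$-summand of $\varepsilon(g)\otimes\mathbb{C}$. Then
\[
c(\mu_1)+c(\mu_2)=2n,\qquad\text{where } c(\mu)=\langle\mu,\mu+2\rho\rangle
\]
and $\rho$ is half the sum of the positive roots.

The fundamental weights satisfy $c(\omega_k)=k(n-k)(n+1)/n$. This equals $n-1/n$ for $k=1$ and $k=n-1$, and is at least $n+1$ otherwise. Also $\langle\omega_j,\omega_k\rangle=j(n-k)/n$ for $j\leq k$, and $c(\mu+\mu')=c(\mu)+c(\mu')+2\langle\mu,\mu'\rangle$. So every other non-zero dominant weight has $c\geq2(n-1/n)+2/n=2n$, with equality only for the adjoint weight $\omega_1+\omega_{n-1}$.

No two of these values add up to $2n$. Hence one of $\mu_1,\mu_2$ is zero, and the summand consists of left-invariant tensors or of right-invariant tensors. The centre of $SU_n$ acts trivially on such tensors. The other weight is therefore not fundamental, and must be the adjoint weight. Finally, the invariant trilinear forms on $\mathfrak{sl}_n(\mathbb{C})$ are spanned by $\tr XYZ$ and $\tr XZY$. So the adjoint representation occurs at most once among the left-invariant symmetric $2$-tensors, and at most once among the right-invariant ones. Thus $\dim\varepsilon(g)\leq2(n^2-1)$. \qed

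\end{document}
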